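\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\Fun}[1]{F^{[#1]}}
\newcommand{\Gun}[1]{G^{[#1]}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Inferring Interaction Rules without $\Gamma$-Convergence:\\ A Short Lagrangian Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bongini, Fornasier, Hansen and Maggioni proved that, under a coercivity condition, least squares recovers the interaction kernel of a first order particle system from one observed evolution as the number of particles grows. Their proof combines a mean-field limit, a Wasserstein stability theorem, duality estimates and $\Gamma$-convergence. We give a short, self-contained proof of the full theorem. The particle system and the mean-field equation are written as the same differential equation in an $L_2$ space, where the square root of the error functional is the norm of a residual. A single Lipschitz inequality then controls both the dynamics and the error functional. The argument also improves the exponent in the rate of convergence from $\min\{\alpha,\beta\}$ to $\min\{2\alpha,\beta\}$, where $\alpha$ and $\beta$ are the approximation and sampling exponents.
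\end{abstract}
{\bf Keywords}: interaction kernel learning, mean-field equations, least squares, couplings

\tableofcontents

\section{Introduction}

Does the motion of a large group of agents reveal the rule by which they interact? How much of the theory of mean-field limits does one need to prove that it does? The first question was answered for first order models in \cite[Theorem 1.3]{BFHM} (we use the numbering of the arXiv version). This note addresses the second. We show that, once solutions are described by their characteristics, the theorem follows from Gronwall's lemma and the triangle inequality.

\subsection{Interacting particles and their mean-field equation}

Let $X$ be the space of bounded, locally Lipschitz functions on $\R_+=[0,\infty)$. For a kernel $b$ put $\Fun{b}(z)=-b(|z|)z$, $z\in\R^d$. Fix $a\in X$, a time $T>0$ and a compactly supported probability measure $\mu_0$ on $\R^d$. For each $N$ one observes on $[0,T]$ the solution of
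\begin{equation}\label{particles}
\dot x_i=\frac1N\sum_{j=1}^N\Fun{a}(x_i-x_j),\qquad i=1,\dots,N,
\end{equation}
whose initial positions $x^N_{0,1},\dots,x^N_{0,N}\in\supp\mu_0$ are independent with law $\mu_0$. The empirical measure $\mu^N(t)=\frac1N\sum_i\delta_{x_i(t)}$, with initial value $\mu_0^N$, solves the mean-field equation
\begin{equation}\label{meanfield}
\partial_t\nu+\nabla\cdot\bigl((\Fun{a}*\nu)\,\nu\bigr)=0 .
\end{equation}
Let $\mu$ be a solution of \eqref{meanfield} with initial value $\mu_0$. Let $R>0$ be any radius such that all $\mu(t)$ and $\mu^N(t)$ are supported in the closed ball $B_R$ about the origin (see Proposition \ref{flow}), and set $K=[0,2R]$.

\subsection{Identification of the kernel by least squares}

The kernel is sought in
\[
X_{M,K}=\bigl\{b\in W^1_\infty(K):\ \|b\|_{L_\infty(K)}+\|b'\|_{L_\infty(K)}\le M\bigr\}.
\]
To a solution $\nu$ of \eqref{meanfield} supported in $B_R$ we attach the error functional
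\begin{equation}\label{functional}
\En_\nu(b)=\frac1T\int_0^T\!\int_{\R^d}\bigl|(\Fun{b}-\Fun{a})*\nu(t)\bigr|^2\,d\nu(t)\,dt .
\end{equation}
The functionals $\En_{\mu^N}$ and $\En_\mu$ are called $\En^{[a],N}$ and $\En^{[a]}$ in \cite{BFHM}. The first can be computed from the observations, because $(\Fun{a}*\mu^N)(x_i)=\dot x_i$. The estimator minimizes it over a set $V_N$ of the following kind.

\begin{definition}
Closed sets $V_N\subset X_{M,K}$ have the \emph{uniform approximation property} if each element of $X_{M,K}$ is the uniform limit on $K$ of a sequence $b_N\in V_N$.
\end{definition}

The estimation error is measured in $L_2(\R_+,\rho)$, where $\rho$ is the measure on $K$ given by
\[
\int f\,d\rho=\frac1T\int_0^T\!\iint f(|x-y|)\,|x-y|^2\,d\mu(t)(x)\,d\mu(t)(y)\,dt,\qquad f\in\mathcal C(K).
\]
The \emph{coercivity condition} asks for a constant $c_T>0$ such that
\begin{equation}\label{coercive}
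c_T\,\|b-a\|^2_{L_2(\R_+,\rho)}\le\En_\mu(b).
\end{equation}
It will be needed only when $b$ is one of the estimators or a uniform limit of them.

This framework of \cite{BFHM} has been developed in several directions. We mention the theory for fixed $N$ and many trajectories \cite{LZTM}, the extension to evolutionary games \cite{BFS}, and inference from solutions of mean-field equations \cite{CEMT,LL}. The paper \cite{CEMT} also complements the theorem of \cite{BFHM} by identifying the limit of the dynamics driven by the estimators. We do not know of earlier work that simplifies the proof of that theorem.

\subsection{The $\Gamma$-convergence approach and its cost}

The proof in \cite{BFHM} compares the measures $\mu^N(t)$ and $\mu(t)$ at each time, and has four stages. The curve $\mu$ is obtained by compactness in a space of measure-valued curves (Proposition 2.2). A stability theorem for the Wasserstein distance $\W_1$ (Theorem 2.4) is assembled from estimates on flows, convolutions and push-forwards (Propositions 2.3 and 6.3, Lemmas 6.9 and 6.11). Kantorovich duality is then applied to the inner integral in \eqref{functional} and, after a Lipschitz bound for the squared convolution, to the outer one (Lemma 4.1). Finally, recovery sequences identify the limits of the minimizers.

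Thus the dependence on the measure is estimated once for the equation and twice more for the functional. Yet both are built from the same velocity field.

\subsection{A Lagrangian approach and the main result}

We label the agents of both evolutions by the points of one probability space $(\Omega,\pi)$. The two evolutions become solutions of one equation $\dot u=\Gun{a}(u)$ in $L_2(\pi)$, and $\sqrt{\En(b)}$ becomes the space-time $L_2$ norm of $\Gun{b}(u)-\Gun{a}(u)$. The measure $\pi$ does not move, so it is enough to know that $(b,u)\mapsto\Gun{b}(u)$ is Lipschitz. This gives inequality \eqref{main} below, from which the other assertions can be read off. No duality, optimal coupling, compactness of measures or $\Gamma$-convergence is used, and no stability theorem is quoted.

\begin{theorem}\label{thm}
Let $a,\mu,\mu^N,R,K$ be as above and let $M\ge\|a\|_{L_\infty(K)}+\|a'\|_{L_\infty(K)}$. Suppose that $V_N\subset X_{M,K}$ have the uniform approximation property, and choose
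\[
\widehat a_N\in\argmin_{b\in V_N}\En_{\mu^N}(b).
\]
Put $L=(1+2R)M$ and $C_0=4Le^{2LT}$. Then, for every $N$ and every realization of the initial positions,
\begin{equation}\label{main}
\sqrt{\En_\mu(\widehat a_N)}\le 2R\inf_{b\in V_N}\|b-a\|_{L_\infty(K)}+C_0\,\W_2(\mu_0^N,\mu_0).
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[(i)] Almost surely, a subsequence of $(\widehat a_N)$ converges uniformly on $K$ to some $\widehat a\in X_{M,K}$, and every such limit satisfies $\En_\mu(\widehat a)=0$.
\item[(ii)] Under \eqref{coercive}, almost surely $\widehat a=a$ in $L_2(\R_+,\rho)$ and the whole sequence $(\widehat a_N)$ converges to $a$ in that space.
\item[(iii)] Assume \eqref{coercive}, and suppose that for some $\alpha,\beta,C_1,C_2>0$ and $a_N\in V_N$,
\[
\|a-a_N\|_{L_\infty(K)}\le C_1N^{-\alpha},\qquad \W_1(\mu_0^N,\mu_0)\le C_2N^{-\beta}\qquad\text{for all }N.
\]
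Then, with $C_3=(8R^2C_1^2+4RC_0^2C_2)/c_T$ and for all $N$,
\[
\|a-\widehat a_N\|^2_{L_2(\R_+,\rho)}\le C_3N^{-\min\{2\alpha,\beta\}}\le C_3N^{-\min\{\alpha,\beta\}} .
\]
\end{itemize}
\end{theorem}

Assertions (i)--(iii) contain all of \cite[Theorem 1.3]{BFHM}, where the exponent is $\min\{\alpha,\beta\}$ and ``almost surely'' is implicit. Inequality \eqref{main} gives somewhat more. For $d\ge5$ one has $\mathbb E\,\W_2^2(\mu_0^N,\mu_0)=O(N^{-2/d})$ by \cite[Theorem 1]{DSS}. Sampling therefore contributes $O(N^{-2/d})$ on average to the squared error, whereas the bound of \cite{BFHM} gives $O(N^{-1/d})$.

The tools are classical. Coupling the initial data and applying Gronwall's lemma along characteristics is Dobrushin's method \cite{Dob}; see also \cite{Golse}. Describing mean-field dynamics by random variables is standard \cite{Szn}, and Cavagnari, Lisini, Orrieri and Savar\'e \cite{CLOS} write both the dynamics and the cost of multi-agent control problems in this way. Bounds by a best approximation error plus a consistency error are familiar from Strang's lemma \cite{Ciarlet}, and appear with a Wasserstein term for static learning problems in \cite{Mak}. The use of the compactness of $X_{M,K}$ and the comparison of $\widehat a_N$ with an approximant of $a$ come from \cite{BFHM}. Our contribution is to observe that the inequality behind Dobrushin's method also controls the square root of \eqref{functional}, and that this is all the theorem requires.

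The proof occupies Section \ref{sec:proof}. The two textbook facts it uses are stated in Section \ref{sec:prelim} and proved in the Appendix. No result of \cite{BFHM} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Couplings and Wasserstein distances}

We write $f_\#\sigma$ for the image of a measure $\sigma$ under a map $f$. A coupling of probability measures $\sigma,\tau$ on $B_R$ is a probability measure $\pi$ on $B_R\times B_R$ with marginals $\sigma$ and $\tau$. The quantity $\W_p^p(\sigma,\tau)$ is the infimum of $\int|x-y|^p\,d\pi$ over all couplings. Since $|x-y|\le 2R$,
\begin{equation}\label{W2W1}
\W_2^2(\sigma,\tau)\le 2R\,\W_1(\sigma,\tau).
\end{equation}
The first textbook fact is the law of large numbers for empirical measures.

\begin{lemma}\label{lln}
Almost surely, $\W_2(\mu_0^N,\mu_0)\to0$.
\end{lemma}

\subsection{Mean-field solutions and the transport map}

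A \emph{solution} of \eqref{meanfield} is a weakly continuous curve $(\nu(t))_{t\in[0,T]}$ of probability measures, supported in a common ball, such that
\[
\frac{d}{dt}\int\phi\,d\nu(t)=\int\nabla\phi\cdot(\Fun{a}*\nu(t))\,d\nu(t)\qquad\text{for all }\phi\in\mathcal C_c^\infty(\R^d).
\]
We write $\nu_0=\nu(0)$. The field $\Fun{a}*\nu(t)$ is continuous in $(t,x)$. Uniformly in $t$, it is locally Lipschitz in $x$ and grows at most linearly. It therefore has a flow $\ct^\nu_t$ on $[0,T]$, called the transport map. The second textbook fact is the method of characteristics; see, e.g., \cite[Section 8.1]{AGS} and \cite{Golse}.

\begin{proposition}\label{flow}
\textup{(a)} Every probability measure on $B_r$ is the initial value of a solution supported in $B_R$, where $R=re^{2T\|a\|_{L_\infty(\R_+)}}$. For an empirical initial value, such a solution is given by \eqref{particles}.

\textup{(b)} Every solution satisfies $\nu(t)=(\ct_t^\nu)_\#\nu_0$.
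\end{proposition}

\section{The learning problem in Lagrangian variables}\label{sec:proof}

Throughout this section $\|\cdot\|_\infty$ is the supremum norm on $K$. The choice of $M$ means that $a\in X_{M,K}$.

\subsection{A Lipschitz estimate for the error functional}

\begin{lemma}\label{key}
For any two solutions $\nu,\eta$ of \eqref{meanfield} supported in $B_R$ and any $b,c\in X_{M,K}$,
\[
\Bigl|\sqrt{\En_\nu(b)}-\sqrt{\En_\eta(c)}\Bigr|\le 2R\,\|b-c\|_\infty+C_0\,\W_2(\nu_0,\eta_0).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be any coupling of $\nu_0$ and $\eta_0$, put $\Omega=B_R\times B_R$, and let $\|\cdot\|$ be the norm of $L_2(\Omega,\pi;\R^d)$. For measurable $u:\Omega\to B_R$ define
\[
\Gun{b}(u)(\omega)=\int_\Omega\Fun{b}\bigl(u(\omega)-u(\omega')\bigr)\,d\pi(\omega')=(\Fun{b}*u_\#\pi)(u(\omega)).
\]
For $z,z'\in B_{2R}$ we have
\[
|\Fun{b}(z)-\Fun{c}(z')|\le 2R\,\bigl|b(|z|)-c(|z'|)\bigr|+M|z-z'|\le 2R\,\|b-c\|_\infty+L|z-z'|.
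\]
Take $z=u(\omega)-u(\omega')$ and $z'=v(\omega)-v(\omega')$, so that $|z-z'|\le|u-v|(\omega)+|u-v|(\omega')$. Integrating in $\omega'$ and taking the norm in $\omega$ gives
\begin{equation}\label{lip}
\|\Gun{b}(u)-\Gun{c}(v)\|\le 2R\,\|b-c\|_\infty+2L\,\|u-v\| .
\end{equation}

Now set $u_t(x,y)=\ct_t^\nu(x)$ and $v_t(x,y)=\ct_t^\eta(y)$. By Proposition \ref{flow}(b), their laws under $\pi$ are $\nu(t)$ and $\eta(t)$. Hence they take values in $B_R$ almost everywhere,
\[
u_t=u_0+\int_0^t\Gun{a}(u_s)\,ds,\qquad
\En_\nu(b)=\frac1T\int_0^T\|\Gun{b}(u_t)-\Gun{a}(u_t)\|^2\,dt,
\]
and the same identities hold for $v,\eta,c$. The first identity, \eqref{lip} for the pair $(a,a)$, and Gronwall's lemma give $\|u_t-v_t\|\le e^{2LT}\|u_0-v_0\|$. Using \eqref{lip} for the pairs $(b,c)$ and $(a,a)$, we obtain for every $t$
\[
\bigl\|(\Gun{b}-\Gun{a})(u_t)-(\Gun{c}-\Gun{a})(v_t)\bigr\|\le 2R\,\|b-c\|_\infty+C_0\|u_0-v_0\| .
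\]
By the second identity and the triangle inequality in $L_2(\frac{dt}{T}\otimes\pi)$, the right-hand side also bounds $|\sqrt{\En_\nu(b)}-\sqrt{\En_\eta(c)}|$. Since $\|u_0-v_0\|^2=\int|x-y|^2\,d\pi$, the claim follows on taking the infimum over $\pi$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm}]
The set $X_{M,K}$ is closed under uniform convergence, hence compact by the Arzel\`a--Ascoli theorem. By Lemma \ref{key}, $\En_\mu$ and $\En_{\mu^N}$ are continuous on it. So the minimizers $\widehat a_N$ exist and have a uniformly convergent subsequence.

Put $\varepsilon_N=C_0\W_2(\mu_0^N,\mu_0)$ and let $b\in V_N$. We use Lemma \ref{key}, then minimality, and then Lemma \ref{key} again together with $\En_{\mu^N}(a)=0$:
\[
\sqrt{\En_\mu(\widehat a_N)}\le\sqrt{\En_{\mu^N}(\widehat a_N)}+\varepsilon_N\le\sqrt{\En_{\mu^N}(b)}+\varepsilon_N\le 2R\,\|b-a\|_\infty+\varepsilon_N .
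\]
This proves \eqref{main}. By the uniform approximation property and Lemma \ref{lln}, it follows that $\En_\mu(\widehat a_N)\to0$ almost surely. Continuity of $\En_\mu$ gives (i), and \eqref{coercive} gives (ii). Finally, under the hypotheses of (iii), squaring \eqref{main} and using \eqref{W2W1} yields
\[
c_T\|a-\widehat a_N\|^2_{L_2(\R_+,\rho)}\le\En_\mu(\widehat a_N)\le 8R^2C_1^2N^{-2\alpha}+4RC_0^2C_2N^{-\beta}. \qedhere
\]
\end{proof}

\section{Appendix}

The arguments below are standard. We include them so that the theorem can be checked without consulting the literature on transport equations.

\subsection{Convergence of empirical measures}

\begin{proof}[Proof of Lemma \ref{lln}]
Partition $B_R$ into finitely many Borel sets $Q$ of diameter at most $1/k$. Couple the mass $\min\{\mu_0^N(Q),\mu_0(Q)\}$ within each $Q$, and the remaining mass arbitrarily. This gives
\[
\W_2^2(\mu_0^N,\mu_0)\le k^{-2}+4R^2\sum_Q|\mu_0^N(Q)-\mu_0(Q)| .
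\]
By Hoeffding's inequality, each summand exceeds $\varepsilon$ with probability at most $2e^{-2N\varepsilon^2}$. By the Borel--Cantelli lemma the sum tends to zero almost surely, however the samples for different $N$ are related. Now let $k\to\infty$.
\end{proof}

\subsection{The method of characteristics}

\begin{proof}[Proof of Proposition \ref{flow}]
(a) Let $\sigma$ be the initial measure. On the Banach space $\mathcal C(\supp\sigma;\R^d)$ consider the map $G(u)=(\Fun{a}*u_\#\sigma)\circ u$. It is Lipschitz on bounded sets, because $\Fun{a}$ is, and $\sup|G(u)|\le2\|a\|_{L_\infty(\R_+)}\sup|u|$. By the Picard--Lindel\"of theorem and Gronwall's lemma, the problem $\dot u=G(u)$, $u_0=\mathrm{id}$, has a solution on $[0,T]$ with $|u_t|\le R$. The chain rule shows that $(u_t)_\#\sigma$ solves \eqref{meanfield}. If $\sigma$ is empirical, the equation for $u$ is \eqref{particles}.

(b) Let $w(t,\cdot)=\Fun{a}*\nu(t)$. Cut $w$ off outside a ball that contains the supports of all $\nu(t)$ and all trajectories starting in $\supp\nu_0$. We may then assume that $w$ is compactly supported and $\Lambda$-Lipschitz in $x$ for some $\Lambda$. Mollification gives smooth, compactly supported fields $w_n\to w$ uniformly, with the same Lipschitz bound. Let $\Phi^n_{s,t}$ be the flow of $w_n$ from time $s$ to time $t$.

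Fix $t$ and $\phi\in\mathcal C_c^\infty(\R^d)$. The smooth function $\psi_n(s,\cdot)=\phi\circ\Phi^n_{s,t}$ satisfies $\partial_s\psi_n+w_n\cdot\nabla\psi_n=0$ and $|\nabla\psi_n|\le e^{\Lambda T}\sup|\nabla\phi|$. Differentiating $s\mapsto\int\psi_n(s,\cdot)\,d\nu(s)$ by means of \eqref{meanfield} and integrating over $[0,t]$, we find
\[
\int\phi\,d\nu(t)-\int\phi\circ\Phi^n_{0,t}\,d\nu_0=\int_0^t\!\int\nabla\psi_n\cdot(w-w_n)\,d\nu(s)\,ds\longrightarrow0 .
\]
By Gronwall's lemma, $\Phi^n_{0,t}\to\ct_t^\nu$ uniformly on $\supp\nu_0$. Hence $\int\phi\,d\nu(t)=\int\phi\circ\ct_t^\nu\,d\nu_0$ for every $\phi$, which proves (b).
\end{proof}

\end{document}
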